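\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\title{Conditionally Invariant Measures without Markov Extensions:\\
Partially Hyperbolic Systems with Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Jac}{\mathcal{J}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\pf}{\noindent{\em Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}
\maketitle

\begin{abstract}
We answer the questions of Pianigiani and Yorke for exponentially mixing partially hyperbolic
diffeomorphisms whose derivative grows at most polynomially in the center-stable direction.
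For every small hole with regular boundary, the survival probability is asymptotic to $c\lambda^n$,
and the conditioned distributions converge to an absolutely continuous conditionally invariant measure.
This measure tends to the invariant measure of the closed system as the hole shrinks.
The systems may have zero Lyapunov exponents, and the proof uses neither a Markov structure nor a spectral gap.
We apply the result to all ergodic automorphisms of tori and nilmanifolds and, in continuous time,
to partially hyperbolic homogeneous flows, contact Anosov flows and ergodic frame flows.
\end{abstract}

\section{Introduction}

In \cite{PY}, Pianigiani and Yorke asked what becomes of a chaotic system when a small hole is cut in it.

Place a particle at random according to a smooth density, and remove it when it enters the hole.
Is the probability of surviving $n$ steps asymptotic to $c\lambda^n$?
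Does the position of a surviving particle have a limiting distribution, the same for all initial densities?
A third question, stressed by Demers \cite{D}, concerns stability: does this distribution approach the invariant
measure of the closed system when the hole shrinks?

To be precise, let $f$ be a diffeomorphism of a compact manifold $M$ and let the hole $H\subset M$ be open.
The points which survive $n$ steps form the set $M^n=\bigcap_{k=0}^{n-1}f^{-k}(M\setminus H)$.
A probability measure $\nu$ is {\em conditionally invariant} with eigenvalue $\lambda$ if
\begin{equation}\label{ci}
\nu(f^{-1}A\setminus H)=\lambda\,\nu(A)\qquad\mbox{for all Borel sets }A .
\end{equation}
We call $\nu$ an a.c.c.i.m.\ if, in addition, its conditional measures on unstable leaves are absolutely continuous.
(Restricting $\nu$ to $M\setminus H$ and normalizing gives an a.c.c.i.m.\ in the convention of \cite{D}.)
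An open system can have uncountably many such measures \cite{DY}. The relevant one is the one that attracts smooth densities.

The three questions have been answered for expanding maps \cite{PY,LM}, Anosov and piecewise hyperbolic maps
\cite{CMT,DL}, Collet--Eckmann maps \cite{BDM} and dispersing billiard maps \cite{DWY}.
Several of these results rest on the towers of Young \cite{Y}, which were adapted to holes in \cite{D} in order to
dispense with finite Markov partitions and uniform hyperbolicity.
The recent general theory of \cite{AFGNV} starts from a spectral gap for the open transfer operator, and that of
\cite{CSV} from a contracting coupling and a Lipschitz killing rate.

These methods need every direction to be expanded or contracted, at least on average.
A tower in the sense of \cite{Y} cannot carry a measure with a zero Lyapunov exponent, and
no suitable spectral gap is known for, say, a non-hyperbolic ergodic automorphism of the $4$-torus with a ball removed.
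For such automorphisms Lind \cite{Lind} proved that return times to open sets have exponential tails.
For homogeneous flows, exponential mixing was used in \cite{Ka,KMi} to bound the size of the surviving set from above.
As far as we know, the published literature contains no limiting distribution for a hole in a system of this kind.
Our purpose is to construct one, using exponential mixing of the closed system in place of a Markov extension.

Here is the difficulty. Two nearby unstable leaves do not approach each other, so sooner or later the hole separates them.
Mixing can bring them from distance $r$ to distance $r^2$ in time $C\log(1/r)$, but only a fraction $r^{C\epsilon}$ of the mass
survives that long, where $\epsilon$ is the size of the hole.
The survivors from the two leaves need not overlap at all.

We get around this by joining the two leaves with a chain of $L$ very short links, and iterating the whole chain.
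The survivors from two given points of the chain may be disjoint, but those from $r^{-C\epsilon}$ different points cannot be,
since all of them are dominated by the same invariant measure.
Hence two images of the chain cross, with some offset $t$. We cut them at the crossing and exchange their tails.
This preserves the endpoints and replaces the lengths $L,L$ by about $L-t,L+t$, which lowers the average of $\sqrt L$.
Repeating the operation makes the chains short. There are three steps:
\begin{enumerate}
\item[(1)] at each small scale we approximate the open system by a positive integral operator;
\item[(2)] we splice chains to show that this operator loses memory at that scale;
\item[(3)] we combine the scales and return to the original system.
\end{enumerate}
Working with measures on unstable leaves follows Dolgopyat \cite{Do}. We deduce their equidistribution from mixing by the
thickening argument of Margulis (see \cite{KM}), and we use curves tangent to a non-integrable bundle as in \cite{Br}.
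Concave costs and weighted distances are standard in coupling arguments \cite{LR,HMS}. The splicing of chains appears to be new.

\subsection{Summary of Main Results}

We describe the results informally here. Let $f$ be a partially hyperbolic diffeomorphism under which smooth densities converge
exponentially fast to a measure $\mu$, and suppose that its center-stable derivative grows at most polynomially.
\begin{enumerate}
\item[(1)] For every sufficiently small regular hole, the survival probability is $\lambda^n(c+O(n^{-p}))$, and the conditioned
distributions converge at rate $n^{-p}$ to an a.c.c.i.m.\ $\nu$. The exponent $p$ can be taken as large as we like by
making the hole small. There is no condition on the position of the hole.
\item[(2)] For a hole of size $\epsilon$, the distance from $\nu$ to $\mu$ is $O(\epsilon\log(1/\epsilon))$.
\end{enumerate}
These are Theorems~\ref{main} and \ref{stability}. Section~\ref{applications} contains the following application.
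\begin{enumerate}
\item[(3)] Both conclusions hold when a small ball is removed from any ergodic automorphism of a torus or nilmanifold.
They hold in continuous time for partially hyperbolic flows on compact quotients of simple Lie groups, for contact Anosov flows,
and for ergodic frame flows in negative curvature.
\end{enumerate}

\noindent{\bf Remark.} The escape is exponential, but the convergence that we prove is polynomial.
We do not know whether it is exponential for a fixed hole. We also say nothing about large holes, or about
center directions with exponential growth.

\section{An a.c.c.i.m.\ for a Partially Hyperbolic Map with Holes}

\subsection{Setting and Assumptions}

\subsubsection{Properties of the map}

Let $M$ be a closed connected Riemannian manifold with distance $d$ and volume $m$, and let $f$ be a $C^2$ diffeomorphism of $M$.
We write $\|\varphi\|$ for the supremum norm and $\|\varphi\|_{\Lip}=\|\varphi\|+\Lip\varphi$.
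We make two assumptions.
\begin{enumerate}
\item[(F1)] There is a continuous invariant splitting $TM=E^u\oplus E^{cs}$, with $u=\dim E^u\ge1$, and there are $\Lambda>1$ and $\alpha\geq 1$
such that for $n\ge1$,
\[
\|Df^{-n}|_{E^u}\|\le C\Lambda^{-n},\qquad \|Df^n|_{E^{cs}}\|\le Cn^{\alpha}.
\]
\item[(F2)] There are a probability measure $\mu$, a number $\gamma>0$ and an integer $l$ such that
\[
\Big|\int\psi\cdot\varphi\circ f^n\,dm-\int\psi\,dm\int\varphi\,d\mu\Big|\le Ce^{-\gamma n}\|\psi\|_{C^l}\|\varphi\|_{C^l}.
\]
\end{enumerate}
If $f$ preserves a smooth volume, (F2) is just exponential mixing. By mollification, (F2) holds for H\"older norms with a smaller $\gamma$.
We do not assume that $E^{cs}$ is integrable, or that $f$ is accessible.

Let $W(x)$ be the unstable leaf of $x$, with its intrinsic distance $d^u$ and volume $m^u$.
Let $W(x,t)$ be the closed ball of radius $t$ in this leaf.

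\subsubsection{Introduction of holes}

Fix $K_0,s>0$. A hole is an open set $H$ such that, for all $x\in M$ and $t>0$,
\begin{enumerate}
\item[(H1)] $m^u(W(x,1)\cap H)\le\epsilon$;
\item[(H2)] $m^u(W(x,1)\cap[\partial H]_t)\le K_0t^s$.
\end{enumerate}
Here $[\,\cdot\,]_t$ denotes the closed $t$-neighborhood in $M$. All small balls satisfy these conditions, by Lemma~\ref{balls}.

\subsubsection{Statement of results}

\begin{theorem}\label{main}
Assume (F1) and (F2), and fix $K_0,s>0$ and $p\ge1$. There are $\epsilon_0,C'>0$ with the following property.
If $H$ satisfies (H1) and (H2) with $\epsilon\le\epsilon_0$, then there exist $\lambda\in[1-C'\epsilon,1]$,
a probability measure $\nu$ and a finite measure $\eta$ such that:
\begin{enumerate}
\item[(a)] for all Lipschitz $\psi,\varphi$ and all $n\ge1$,
\[
\Big|\lambda^{-n}\int_{M^n}\psi\cdot\varphi\circ f^n\,dm-\eta(\psi)\nu(\varphi)\Big|\le C'n^{-p}\|\psi\|_{\Lip}\|\varphi\|_{\Lip},
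\]
and the same bound holds with $\varphi1_{M\setminus E}$ in place of $\varphi$ on the left, for any open set $E$ satisfying (H2);
\item[(b)] $\eta$ gives positive mass to every ball of radius $1/p$;
\item[(c)] $\nu$ is an a.c.c.i.m.\ with eigenvalue $\lambda$.
\end{enumerate}
\end{theorem}

Thus a Lipschitz probability density $\psi$ survives with probability $\lambda^n(\eta(\psi)+O(n^{-p}))$.
If $\eta(\psi)>0$, for instance if $\psi>0$, its conditioned distributions converge to $\nu$.
Some such condition is necessary, because $\psi$ could be supported in a preimage of the hole.

\begin{theorem}\label{stability}
In the setting of Theorem~\ref{main},
$|\nu(\varphi)-\mu(\varphi)|\le C'\epsilon\log(1/\epsilon)\|\varphi\|_{\Lip}$.
If $\mu(H)>0$, then $\lambda<1$.
\end{theorem}

\subsection{Proof of Theorem \ref{main}}

The argument has five parts:
\begin{enumerate}
\item estimate the surviving mass on unstable leaves, and the cost of averaging along them;
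\item compare nearby leaves by means of links and chains;
\item splice chains to lose memory at one scale;
\item combine the scales, and deduce that the surviving mass is comparable to $\lambda^n$;
\item prove convergence and identify the limit.
\end{enumerate}
Constants $C,c>0$ depend only on $f$, $K_0$ and $s$. Constants $C'$ may also depend on $p$. None of them depends on $H$.

\subsubsection{Averaging along unstable leaves}

Changing the metric affects (H1) and (H2) only through constants. So we may assume that $\|Df^{-1}|_{E^u}\|\le\Lambda^{-1}$, after decreasing $\Lambda$.
Let $L_f=\max\|Df^{\pm1}\|$. After rescaling, $d\le d^u\le\frac32d$ for any two points with $d^u\le10L_f$.
Induction on $n$ then gives
\begin{equation}\label{orb}
\begin{array}{c}
d^u(w,w')\le10\ \mbox{ and }\ d(f^kw,f^kw')\le2\mbox{ for }0\le k\le n\\[2pt]
\Longrightarrow\quad d^u(f^nw,f^nw')\le\frac32\,d(f^nw,f^nw').
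\end{array}
\end{equation}

We use the following standard properties of the unstable foliation \cite{HPS,BP,PSW,Pe}.
The leaves are uniformly $C^2$. The bundle $E^u$ is H\"older, and local leaves depend H\"older continuously on the point in the $C^1$ topology.
The conditional measures of $m$ on local leaves have uniformly log-H\"older densities with respect to $m^u$.
The unstable Jacobian $\Jac_k$ of $f^k$ has bounded distortion:
\[
\Jac_k(w)/\Jac_k(w')=\exp O\big(d^u(f^kw,f^kw')\big)\quad\mbox{if }d^u(f^kw,f^kw')\le10 .
\]
Decreasing $s$, we assume that $s\le\frac12$ and that $s$ serves as the H\"older exponent in all these statements.

For $0<t\le1$, put $a_t(x,y)=c_ut^{-u}(1-d(x,y)/t)_+$ if $y\in W(x,2t)$, and $a_t(x,y)=0$ otherwise. Define
\[
\beta^t_x=a_t(x,\cdot)\,m^u,\qquad A_tG(x)=\int G\,d\beta^t_x,\qquad \LL G=1_{M\setminus H}\cdot G\circ f .
\]
Thus $\LL^nG=1_{M^n}G\circ f^n$. The constant $c_u$ is chosen so that $A_t1=1+O(t)$.
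The kernel $a_t$ is symmetric and is $Ct^{-u-1}$-Lipschitz along leaves, and $c\le A_t1\le C$.
The operator $A_t$ preserves continuity, and $\|A_t\psi\|_{C^s}\le Ct^{-u-1}\|\psi\|_{\Lip}$.
By the regularity of the conditional densities of $m$,
\begin{equation}\label{adj}
\Big|\int\psi\,A_tG\,dm-\int(A_t\psi)\,G\,dm\Big|\le Ct^s\int(A_t|\psi|)\,|G|\,dm .
\end{equation}

For bounded Borel functions we use the norms
\[
\|G\|_0=\sup_x\int_{W(x,1)}|G|\,dm^u,\qquad |G|_w=\sup_{0<t\le1}t^{s/8}\|A_tG\| .
\]
Taking $\psi=1$ and a small fixed $t$ in (\ref{adj}) shows that $\int|G|\,dm\le C\|G\|_0$.
By symmetry of the kernel, there is a constant $C_*$ such that
\begin{equation}\label{cstar}
\|G\|_0\le C_*\|A_tG\|\qquad\mbox{for all }G\ge0\mbox{ and }0<t\le\textstyle\frac12 .
\end{equation}

Let $E$ be a compact subset of a leaf, and let $E_k$ be the set of $w$ in that leaf with $d^u(f^kw,f^kE)\le1$. Then
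\begin{equation}\label{cover}
\int_{E_k}|G|\circ f^k\,dm^u\le C\,m^u(E_k)\,\|G\|_0 .
\end{equation}
Indeed, take a maximal $1$-separated set $\{z_i\}$ in $f^kE$. The balls $W(z_i,2)$ cover $f^kE_k$, while the balls $W(z_i,\frac13)$ are
disjoint and lie in $f^kE_k$. Bounded distortion gives (\ref{cover}).

\subsubsection{Estimates on the surviving mass}

Let $U_n=\|1_{M^n}\|_0$ and $q(t)=\lceil\log_\Lambda(1/t)\rceil$. Let $\hat M^n$ be the set of $w$ such that $W(f^nw,1)$ meets $f^nM^n$,
and put $V_n=\|1_{\hat M^n}\|_0$.

\begin{lemma}\label{growth}
There is $\kappa=C\epsilon$ such that the following hold for small $\epsilon$.
\begin{enumerate}
\item[(a)] $V_n\le2U_n$ and $U_{n+1}\ge\Lambda^{-\kappa}U_n$.
\item[(b)] The limit $\lambda=\lim U_n^{1/n}$ exists, $\Lambda^{-\kappa}\le\lambda\le1$, and $U_n\ge c\lambda^n$.
\item[(c)] $\|\LL^kG\|_0\le CU_k\|G\|_0$ and $\|A_t\LL^k1\|\le Ct^{-\kappa}U_k$ for all $k$.
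If $k\ge q(t)$, then $\|A_t\LL^kG\|\le Ct^{-\kappa}U_k\|G\|_0$.
\end{enumerate}
\end{lemma}

\pf Applying (\ref{cover}) to $E=M^k\cap W(x,2)$ gives
\begin{equation}\label{hull}
\|1_{\hat M^k}\,G\circ f^k\|_0\le CV_k\|G\|_0 .
\end{equation}
In particular $U_{k+1}\ge U_k-C\epsilon V_k$. Suppose that $V_k\le2U_k$ for $k<n$. Then $U_{k+1}\ge\Lambda^{-\kappa}U_k$ for $k<n$.
If $w\in\hat M^n\setminus M^n$, there is $1\le j\le n$ with $f^{n-j}w\in H\cap[\partial H]_{\Lambda^{-j}}$, and $w\in\hat M^{n-j}$.
By (\ref{hull}),
\[
V_n\le U_n+C\sum_{j\ge1}\Lambda^{\kappa j}U_n\min\{\epsilon,K_0\Lambda^{-sj}\}\le2U_n
\]
when $\epsilon$ is small. This proves (a) by induction.

The first bound in (c) now follows from (\ref{hull}). It gives $U_{n+k}\le CU_nU_k$, and hence (b).
If $k\ge q=q(t)$, apply (\ref{cover}) to $E=W(x,2t)$ at time $q$. Since $E_q\subset W(x,3t)$, we obtain
\[
\|A_t\LL^kG\|\le C\|\LL^{k-q}G\|_0\le CU_{k-q}\|G\|_0\le Ct^{-\kappa}U_k\|G\|_0 .
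\]
If $k<q(t)$, then $A_t\LL^k1\le C\le Ct^{-\kappa}U_k$ by (a). \qed

From now on $\kappa\le s/16$. The next lemma says that the surviving mass has little boundary, so that an average can be inserted at small cost.
Fix $x$, $t$ and $k$, and let $\Psi$ be the density of $f^k_*(1_{M^k}\beta^t_x)$ with respect to $m^u$.
Thus $A_t\LL^kG(x)=\int\Psi G\,dm^u$. Put $\Psi_\sigma(z)=\inf_{W(z,2\sigma)}\Psi$ and $D=1+2u/s$.

\begin{lemma}\label{split}
If $k\ge Dq(t)$ and $\sigma\le\frac12$, then
\begin{align}
\int(\Psi-\Psi_\sigma)\,dm^u&\le C\sigma^st^{-\kappa}U_k,\label{layer}\\
\|A_t\LL^k(G-A_\sigma G)\|&\le C\sigma^{s/2}t^{-\kappa}U_k\,|G|_w .\label{insert}
\end{align}
\end{lemma}

\pf Write $X=t^{-\kappa}U_k$. Let $w\in M^k\cap W(x,2t)$. Suppose first that every $w'$ with $f^kw'\in W(f^kw,2\sigma)$ lies in $M^k$.
Then
\[
(\Psi-\Psi_\sigma)(f^kw)\le C\sigma\big(a_t(x,w)+t^{-u-1}\Lambda^{-k}\big)/\Jac_k(w).
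\]
As $\Lambda^{-k}\le t^{u+1}$, these points contribute at most $C\sigma X$ to (\ref{layer}).

Otherwise $w\in M^j$ and $f^jw\in[\partial H]_{2\sigma\Lambda^{j-k}}$ for some $j<k$.
By Lemma~\ref{growth}, this event has $\beta^t_x$-measure at most $C\sigma^sX\Lambda^{(s-\kappa)(j-k)}$ if $j\ge q(t)$.
If $j<q(t)$, the same bound holds with an extra factor $t^{-u}$. That factor disappears in the sum over $j$, because
$\Lambda^{-s(k-q(t))/2}\le t^u$. This proves (\ref{layer}).

Let $\|\cdot\|_1$ be the norm of $L^1(m^u)$ on the leaf $W(f^kx)$. If $d^u(z,z')\le2\sigma$, then
$|\Psi(z)-\Psi(z')|\le(\Psi-\Psi_\sigma)(z)+(\Psi-\Psi_\sigma)(z')$.
So (\ref{layer}) gives $\|(1-A_\sigma)\Psi\|_1\le C\sigma^sX$.
Set
\[
\sigma_i=\sigma^{2^i},\qquad R_0=\Psi,\qquad R_{i+1}=(1-A_{\sigma_i})R_i .
\]
Then $R_i=\Psi-\sum_{j<i}A_{\sigma_j}R_j$, and $\|R_j\|_1\le C^{j+1}X$.
Since the kernels are Lipschitz, $(1-A_{\sigma_i})A_{\sigma_j}$ has norm at most $C\sigma_i/\sigma_j\le C\sigma_i^{1/2}$ on $L^1$ for $j<i$.
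It follows that $\|R_{i+1}\|_1\le C^{i+1}\sigma_i^sX$. Hence $R_1=\sum_{i\ge1}A_{\sigma_i}R_i$ in $L^1$, and by symmetry of the kernels,
\begin{align*}
\Big|\int\Psi\,(G-A_\sigma G)\,dm^u\Big|&=\Big|\sum_{i\ge1}\int R_i\,A_{\sigma_i}G\,dm^u\Big|\\
&\le\sum_{i\ge1}C^i\sigma_{i-1}^{3s/4}X|G|_w\le C\sigma^{s/2}X|G|_w .
\end{align*}
\qed

\subsubsection{Choice of constants}

We choose $\tau$, $\sigma_0$ and $\epsilon_0$ in this order. First,
\[
\tau=\min\Big\{\frac{s}{200},\ \frac1{50\alpha},\ \frac{s^3}{168(p+1)}\Big\}.
\]
Let $B_1=2+\log_\Lambda L_f$, $B_2=(u+2)/s$ and $B=B_1(B_2+5)$. To each scale $\sigma\le\sigma_0$ we attach the numbers
\begin{gather*}
\Gamma=\sigma^{-\tau},\qquad N=B_3\,q(\sigma),\qquad n_*=\lfloor\Gamma^{22}\rfloor,\\
r=\sigma^{B_2},\qquad \rho=\sigma^{2B+1},\qquad \delta=(\sigma\rho)^{B_1}.
\end{gather*}
The integer $B_3\ge D$ depends only on $f$ and $s$. It is large enough that $\Lambda^{-N}\le\sigma\delta$ and that Lemma~\ref{equi} below holds.
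The errors at scale $\sigma$ will be fixed powers of $\sigma$, and all losses will be bounded powers of $\Gamma$.

Next we take $\sigma_0$ small, depending on $\tau$. In particular, for $\sigma\le\sigma_0$ the number $\Gamma$ exceeds $10^4$, $4N$, and each of the
finitely many constants $C$ below. Also $\|Df^k|_{E^{cs}}\|\le\sigma^{-1/2}$ for $k\le2n_*$, which is possible because $22\alpha\tau<\frac12$.
A few further smallness conditions on $\sigma_0$ will appear as we go. Let $n_0=\lceil1/\sigma_0\rceil$.

Finally we take $\epsilon_0$ so small that
\begin{equation}\label{eps}
\begin{gathered}
\sigma^{-\kappa}\le\Gamma^{1/2}\ \mbox{ and }\ \lambda^{-N}\le\Gamma\quad\mbox{for all }\sigma\le\sigma_0,\\
\sigma_0^{-\kappa}\le2,\qquad \lambda^{-n_0}\le2,\qquad \epsilon N(\sigma_0)\le\sigma_0^{u+1}.
\end{gathered}
\end{equation}
In the next three subsections $\sigma\le\sigma_0$ is fixed, and $\beta_x$ means $\beta_x^\sigma$.

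\subsubsection{Links and holonomy}

A {\em cs-curve} is a $C^1$ curve tangent to $E^{cs}$. In $2n_*$ iterates its length grows by a factor of at most $\sigma^{-1/2}$.
If $t=d(w,y)$ is small, then
\begin{equation}\label{peano}
\mbox{a cs-curve of length at most $Ct$ joins $w$ to a point of $W(y,Ct)$.}
\end{equation}
To see this, take coordinates in which the local leaf of $y$ is horizontal and has height zero.
By transversality there is a continuous vector field in $E^{cs}$, of size at most $Ct$, whose vertical component is constant and equal to
minus the height of $w$. Peano's theorem provides an integral curve, which we follow for unit time.

\begin{definition}
Let $n\le n_*$ and $\delta\le\zeta\le r$. An ordered pair $(z,z')$ is an {\em $(n,\zeta)$-link} if $d(z,z')\le2\zeta$ and every $w\in W(z,1)$
has a {\em partner}, that is, a point $w'\in W(z',2)$ with $d(f^kw,f^kw')\le\zeta$ for $0\le k\le n$.
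\end{definition}

\begin{lemma}\label{links}
\begin{enumerate}
\item[(a)] If a cs-curve of length at most $\sigma\zeta$ joins $y$ to $y'$, then $(f^Ny,f^Ny')$ is an $(n_*,\zeta)$-link.
\item[(b)] If $d(z,z')\le(\sigma\zeta)^{B_1}$, then $(z,z')$ is an $(n_*,\zeta)$-link.
\item[(c)] If $(z,z')$ is an $(n+N,\zeta)$-link and $w'$ is a partner of $w\in W(z,\frac9{10})$, then $(f^Nw,f^Nw')$ is an $(n,\zeta)$-link.
\end{enumerate}
Each of the links so obtained remains a link if its second point is moved by at most $\zeta$ along its leaf.
\end{lemma}

\pf Suppose that $k\le N$, $\Lambda^{-k}\le\sigma\zeta$, $d(y,y')\le\sigma\zeta$, and $d(f^iy,f^iy')\le\zeta$ for $0\le i\le k$.
If $w\in W(f^ky,1)$, then $d(f^{-k}w,y')\le2\sigma\zeta$. By (\ref{peano}) there is $v\in W(y',C\sigma\zeta)$ whose orbit stays within $\zeta$ of that
of $f^{-k}w$ for $2n_*$ steps. The orbits of $v$ and $y'$ stay within $1+2\zeta$ for $k$ steps, so $f^kv\in W(f^ky',\frac85)$ by (\ref{orb}).
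Thus $(f^ky,f^ky')$ is an $(n_*,\zeta)$-link. For (a) take $k=N$. For (b) take $k=q(\sigma\zeta)$, $y=f^{-k}z$ and $y'=f^{-k}z'$, and note that
$L_f^k(\sigma\zeta)^{B_1}\le\sigma\zeta$.

For (c), let $y\in W(f^Nw,1)$. Then $f^{-N}y\in W(z,1)$ has a partner $v$. The orbits of $v$ and $w'$ stay within $1+2\zeta$ for $N$ steps,
so $f^Nv\in W(f^Nw',\frac85)$ by (\ref{orb}). This is a partner for $y$.

In every case the two points of the link are within $\zeta$, and the partners lie in the ball of radius $\frac85$. This gives the last assertion. \qed

\begin{lemma}\label{holo}
Suppose that $d(z,z')\le2r$ and that each $w\in W(z,2\sigma)$ has a {\em shadow}, meaning a point $w'\in W(z',3)$ with $d(f^kw,f^kw')\le r$ for $0\le k\le2N$.
Then there is a $C^1$ map $\pi:W(z,2\sigma)\to W(z')$ such that, for every shadow $w'$ of $w$,
\begin{equation}\label{close}
d^u(f^k\pi w,f^kw')\le Cr\Lambda^{k-2N}\qquad(0\le k\le2N),
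\end{equation}
and such that, in total variation,
\begin{equation}\label{tv}
\big\|\pi_*(1_{M^k}\beta_z)-1_{M^k}\beta_{z'}\big\|_{TV}\le C\sigma\qquad(0\le k\le N).
\end{equation}
\end{lemma}

\pf Let $f^{2N}\pi w$ be the point of $W(f^{2N}w',1)$ nearest to $f^{2N}w$. Then (\ref{close}) holds.
By (\ref{orb}), this point does not depend on the shadow, and all points near $w$ are projected to the same local leaf.
The projection is $C^1$. Because $E^u$ is H\"older and the leaves are uniformly $C^2$, its derivative between the two leaves is within $Cr^s$
of an isometry, and it is injective on small balls of a fixed radius.
If $\pi w_1=\pi w_2$, then $d^u(f^{2N}w_1,f^{2N}w_2)\le Cr$ by (\ref{orb}), so $w_1=w_2$.

The orbits of $w$ and $\pi w$ stay within $Cr$ for $2N$ steps, so $\pi$ has Jacobian $1+O(Nr^s)$.
Also $|a_\sigma(z,w)-a_\sigma(z',\pi w)|\le C\sigma^{-u-1}r$.
Hence $\pi_*\beta_z$ is within $C\sigma$ of the restriction of $\beta_{z'}$ to the image of $\pi$. Both $\beta_z$ and $\beta_{z'}$ have mass $1+O(\sigma)$,
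which proves (\ref{tv}) for $k=0$.
Finally, if exactly one of $w,\pi w$ lies in $M^k$, then $f^jw\in[\partial H]_{Cr}$ for some $j<N$.
By (\ref{cover}), such $w$ have $\beta_z$-measure at most $CN\sigma^{-u}r^s\le C\sigma$. \qed

\begin{lemma}\label{equi}
If $B_3$ is large enough, then for all $x$ and all Lipschitz $\varphi$,
\[
|A_\sigma(\varphi\circ f^N)(x)-\mu(\varphi)|\le C\sigma^s(\|\varphi\|+\delta\Lip\varphi).
\]
\end{lemma}

\pf Assume $\|\varphi\|+\delta\Lip\varphi=1$. Let $\psi$ be a probability density on the ball of radius $(\sigma\delta)^{B_1}$ about $x$, with
$\|\psi\|_{\Lip}\le\sigma^{-C}$. For $y$ in this ball, $(x,y)$ is an $(n_*,\delta)$-link. By Lemma~\ref{holo}, the values of $A_\sigma(\varphi\circ f^N)$
at $x$ and $y$ differ by at most $C\sigma$. So (\ref{adj}) gives
\[
A_\sigma(\varphi\circ f^N)(x)=\int(A_\sigma\psi)\,\varphi\circ f^N\,dm+O(\sigma^s),\qquad \int A_\sigma\psi\,dm=1+O(\sigma^s).
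\]
The H\"older norms of $A_\sigma\psi$ and $\varphi$ are at most $\sigma^{-C}$, with an exponent independent of $B_3$.
Now apply (F2). \qed

\subsubsection{The operator $\K$ and chains}

Let $Z=4\max\{C_*,U_0\}$. Until the end of Section~\ref{scales} we work under the hypothesis
\[
\mbox{(U$_n$)}\qquad\qquad U_k\le Z\lambda^k\quad\mbox{for all }k\le n,
\]
which will be verified by induction in Proposition~\ref{bounded}. For a bounded function $\varphi$ write
\[
G_k=\lambda^{-k}\LL^k\varphi,\qquad b_k=b_k(\varphi)=|G_k|_w .
\]
By Lemma~\ref{growth}(c), $b_k\le C\|\varphi\|$ for $k\le n$. We approximate the open system by the positive operator
\[
\K g(x)=\lambda^{-N}A_\sigma\LL^Ng(x)=\lambda^{-N}\int_{M^N}g(f^Nw)\,d\beta_x(w).
\]

\begin{lemma}\label{power}
Let $j\le\Gamma^{21}$ and $k+jN\le n$. Then $\K^j1\le\Gamma$. If $j\ge1$ and $\sigma'\le\sigma$, then
\begin{equation}\label{approx}
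\|A_\sigma G_{k+jN}-\K^jA_{\sigma'}G_k\|\le\Gamma^{23}\sigma^{s/2}\max_{k\le i\le k+jN}b_i .
\end{equation}
\end{lemma}

\pf We have $A_\sigma G_{i+N}=\K G_i$. By (\ref{insert}), $\|\K(G_i-A_{\sigma'}G_i)\|\le\Gamma\sigma^{s/2}b_i$, and the same holds with $\sigma$ in place of $\sigma'$.
If $\K^i1\le\Gamma$ for all $i<j$, a telescoping sum gives (\ref{approx}). Apply it with $\varphi=1$, $k=0$ and $\sigma'=\sigma$.
Since $A_\sigma1\ge\frac12$ and $\|A_\sigma G_{jN}\|\le C\sigma^{-\kappa}\le\Gamma/4$, we get $\K^j1\le\Gamma$. The lemma follows by induction on $j$. \qed

An {\em $(n',\zeta)$-chain of length $L\ge1$} is a sequence $\z=(z_0,\dots,z_L)$ in which each $(z_i,z_{i+1})$ is an $(n',\zeta)$-link.
For a function $g$, put $\Delta g(\z)=g(z_0)-g(z_L)$.

\begin{lemma}\label{step}
Let $\z$ be an $(n',\zeta)$-chain with $n'\ge2N$ and $L\zeta\le r$. For $w\in W(z_0,2\sigma)$ there are $(n'-N,\zeta)$-chains $\z^w$ of length $L$,
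Borel in $w$ and with $z_0^w=f^Nw$, such that
\begin{align}
\Big|\Delta\K g(\z)-\lambda^{-N}\int_{M^N}\Delta g(\z^w)\,d\beta_{z_0}(w)\Big|&\le\Gamma^2\sigma\|g\|,\label{onestep}\\
\Big|\int\varphi(z^w_\ell)\,d\beta_{z_0}(w)-\mu(\varphi)\Big|&\le C\sigma^s(\|\varphi\|+\delta\Lip\varphi)\label{spread}
\end{align}
for all bounded Borel $g$, all Lipschitz $\varphi$ and all $1\le\ell\le L$.
If moreover $j\le\Gamma^{21}$, $jN\le n$ and $(j+1)N\le n'$, then
\begin{equation}\label{sync}
|\Delta\K^jg(\z)|\le\Gamma\sup|\Delta g|+\sigma^{1/2}\|g\|,
\end{equation}
where the supremum is over $(n'-jN,\zeta)$-chains of length $L$.
\end{lemma}

\pf Put $w_0=w$ and let $w_{i+1}$ be a partner of $w_i$. This is possible because $d(w_i,z_i)\le2\sigma+3r$, so that $w_i\in W(z_i,\frac9{10})$.
The partner relation is closed, so the choice can be made Borel. By Lemma~\ref{links}(c), the points $z_i^w=f^Nw_i$ form a chain.

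Each $w_\ell$ is a shadow of $w$ for the pair $(z_0,z_\ell)$. Let $\pi_\ell$ be the map given by Lemma~\ref{holo}.
By (\ref{close}), $z^w_\ell$ is within leaf distance $\Lambda^{-N}\le\sigma\delta$ of $f^N\pi_\ell w$. We may therefore replace the last point
$z^w_L$ by $f^N\pi_Lw$. Now (\ref{onestep}) follows from (\ref{tv}), and (\ref{spread}) follows from (\ref{tv}) and Lemma~\ref{equi}.

Iterating (\ref{onestep}), we find
\[
|\Delta\K^jg(\z)|\le\K^j1(z_0)\sup|\Delta g|+\sum_{i<j}\K^i1(z_0)\,\Gamma^3\sigma\|g\| .
\]
This implies (\ref{sync}), by Lemma~\ref{power} and $\Gamma^{25}\sigma\le\sigma^{1/2}$. \qed

\subsubsection{Splicing chains}

Write $\osc(g,t)=\sup\{|g(x)-g(y)|:d(x,y)\le t\}$. The following proposition is the core of the proof.
It bounds an oscillation at distance $\sigma^B$ by one at the much smaller distance $\sigma^{2B}$.

\begin{proposition}\label{key}
Let $J=\lceil\Gamma^{19}\rceil$ and suppose that $(J+1)N\le n$. For every bounded Borel function $g$,
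\[
\osc(\K^{J+1}g,\sigma^B)\le\Gamma^{23}\big(\osc(g,\sigma^{2B})+\sigma^{1/2}\|g\|\big).
\]
\end{proposition}

\pf We may assume that $\|g\|=1$. Put $\omega=\osc(g,\sigma^{2B})$, $\theta=\Gamma\omega+\sigma^{1/2}$ and $\xi=\Gamma^{-18}$.

\medskip\noindent{\bf A weight.} Define
\[
Y=\xi\sum_{i=0}^{J-1}(1+\xi)^{-i}\K^i1 .
\]
By Lemma~\ref{power}, $\xi\le Y\le2\Gamma$. Since $(1+\xi)^{-J}\K^J1\le2^{-\Gamma}\Gamma\le\frac12$, we have
\begin{equation}\label{weight}
(1+\xi)(Y-\xi)\le\K Y\le(1+\xi)(Y-\xi/2).
\end{equation}
By (\ref{sync}) applied to the constant function,
\begin{equation}\label{Yreg}
|\Delta Y|\le2\sigma^{1/2}\quad\mbox{on $((J+1)N,\rho)$-chains of length at most $r/\rho$.}
\end{equation}

\noindent{\bf The inductive claim.} Let
\[
c_j=\max\big\{2\Gamma^{18}(1-\xi)^j,\ 2\Gamma^{19}(\rho/r)^{1/2}\big\},\qquad F_j=\theta\sum_{i=0}^j\K^i1 .
\]
We claim that for $0\le j\le J$, every $((J+j+2)N,\rho)$-chain $\z$, of any length $L$, satisfies
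\begin{equation}\label{claim}
|\Delta\K^jg(\z)|\le F_j(z_0)+c_j\sqrt L\,Y(z_0).
\end{equation}
If $j=0$ or $L>r/\rho$, this follows from $Y\ge\xi$ and the trivial bounds $|\Delta g|\le2$ and $|\Delta\K^jg|\le2\Gamma$.
If $L\le\Gamma^8$, then the ends of any chain of length $L$ are within $2L\rho\le\sigma^{2B}$, so (\ref{sync}) bounds the left side by $\theta$.

Now let $\Gamma^8<L\le r/\rho$, and assume the claim for $j-1$. Write $g'=\K^{j-1}g$ and $\beta=\beta_{z_0}$.
The error in (\ref{onestep}) for $g'$ is at most $\theta$. Moreover $\theta+\K F_{j-1}=F_j$ and $(1-\xi)c_{j-1}\le c_j$. So it suffices to prove
\begin{equation}\label{goal}
\Big|\lambda^{-N}\int_{M^N}\Delta g'(\z^w)\,d\beta\Big|\le\K F_{j-1}(z_0)+c_{j-1}\sqrt L\,(1-\xi)Y(z_0).
\end{equation}
Applying the claim to each $\z^w$ gives this bound with $\K Y(z_0)$ in place of $(1-\xi)Y(z_0)$.
If $Y(z_0)\le\frac1{10}$, we are done, since (\ref{weight}) gives $\K Y\le(1+\xi)(1-5\xi)Y\le(1-\xi)Y$ at $z_0$.
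Assume from now on that $Y(z_0)>\frac1{10}$.

\medskip\noindent{\bf Finding crossings.} Let $\mathcal G=\{w\in M^N:Y(f^Nw)\ge\Gamma^{-2}\}$. By (\ref{weight}),
\[
\tfrac1{20}\le\K Y(z_0)\le\Gamma\big(2\Gamma\beta(\mathcal G)+2\Gamma^{-2}\big),
\]
so $\beta(\mathcal G)\ge\Gamma^{-3}$. Let $P=\lceil3\Gamma^3\rceil$ and $\ell_i=i\lfloor L/2P\rfloor$ for $1\le i\le P$.
Take a finite partition of unity $\{\chi_a\}$ on $M$, with supports of diameter at most $\delta$, such that every partial sum is $C/\delta$-Lipschitz.
Define
\[
d\beta_{i,a}(w)=1_{\mathcal G}(w)\,\chi_a(z^w_{\ell_i})\,d\beta(w),
\]
and let $m_{i,a}$ be the mass of $\beta_{i,a}$. Apply (\ref{spread}) to the sum of those $\chi_a$ for which $m_{i,a}>\mu(\chi_a)$.
This gives $\sum_a(m_{i,a}-\mu(\chi_a))_+\le C\sigma^s$ for each $i$, and therefore
\[
\sum_a\max_im_{i,a}\le1+CP\sigma^s\le2 .
\]
On the other hand, $\sum_{i,a}m_{i,a}=P\beta(\mathcal G)\ge3$. For each $a$ we have
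\[
\sum_im_{i,a}\le\max_im_{i,a}+\sum_{i<k}\min\{m_{i,a},m_{k,a}\}.
\]
Hence there are $i<k$ with $\sum_a\min\{m_{i,a},m_{k,a}\}\ge2/P^2\ge2\Gamma^{-7}$. Fix them, and define a measure on pairs $(w,w')$ by
\[
\Pi=\frac12\sum_a\min\{m_{i,a},m_{k,a}\}\,\frac{\beta_{i,a}}{m_{i,a}}\otimes\frac{\beta_{k,a}}{m_{k,a}},
\]
omitting the terms of mass zero. The mass of $\Pi$ is at least $\Gamma^{-7}$, and the sum of its two marginals is at most $1_{\mathcal G}\beta$.
For $\Pi$-almost every pair, $d(z^w_{\ell_i},z^{w'}_{\ell_k})\le\delta$.

\medskip\noindent{\bf Exchanging tails.} Fix such a pair. By Lemma~\ref{links}(b), the points $z^w_{\ell_i}$ and $z^{w'}_{\ell_k}$ form an $(n_*,\rho)$-link
in either order. So
\[
\mathbf y=(z^w_0,\dots,z^w_{\ell_i},z^{w'}_{\ell_k},\dots,z^{w'}_L),\qquad
\mathbf y'=(z^{w'}_0,\dots,z^{w'}_{\ell_k},z^w_{\ell_i},\dots,z^w_L)
\]
are $((J+j+1)N,\rho)$-chains. Their lengths are $L+1-t$ and $L+1+t$, where $t=\ell_k-\ell_i$ lies between $L/3P$ and $L/2$.
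They have the same initial points as $\z^w$ and $\z^{w'}$, and
\begin{equation}\label{swap}
\Delta g'(\z^w)+\Delta g'(\z^{w'})=\Delta g'(\mathbf y)+\Delta g'(\mathbf y').
\end{equation}
Use $\sqrt{1-x}+\sqrt{1+x}\le2-x^2/4$ with $x=t/(L+1)\ge1/(16\Gamma^3)$. Since $L>\Gamma^8$ and $\Gamma\ge10^4$, this yields
\[
\sqrt{L+1-t}+\sqrt{L+1+t}\le2\sqrt L\,(1-\Gamma^{-7}).
\]
Let $Y_1=Y(z_0^w)$ and $Y_2=Y(z_0^{w'})$. Both are at least $\Gamma^{-2}$. Both initial points are joined to $z^{w'}_{\ell_k}$ by chains of length at most $L$,
so $|Y_1-Y_2|\le4\sigma^{1/2}$ by (\ref{Yreg}). Consequently
\begin{equation}\label{gain}
\begin{split}
\sqrt{L+1-t}\;Y_1+\sqrt{L+1+t}\;Y_2&\le\sqrt L\,\big(Y_1+Y_2-2\Gamma^{-9}+12\sigma^{1/2}\big)\\
&\le\sqrt L\,\big(Y_1+Y_2-\Gamma^{-9}\big).
\end{split}
\end{equation}

Write $1_{M^N}\beta$ as the sum of the two marginals of $\Pi$ and a positive remainder. On the remainder, apply the claim to $\z^w$.
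On the pairs, use (\ref{swap}), apply the claim to $\mathbf y$ and $\mathbf y'$, and then use (\ref{gain}). As $\lambda^{-N}\ge1$, the left side of (\ref{goal}) is at most
\[
\K F_{j-1}(z_0)+c_{j-1}\sqrt L\,\big(\K Y(z_0)-\Gamma^{-16}\big).
\]
Finally $\K Y-\Gamma^{-16}\le(1+\xi)Y-\Gamma^{-16}\le(1-\xi)Y$, because $2\xi Y\le4\Gamma^{-17}$. This proves (\ref{goal}), and with it the claim.

\medskip\noindent{\bf Starting the chains.} Let $d(x,y)\le\sigma^B$ and $r_1=\sigma^4r$. By Lemma~\ref{links}(b), $(x,y)$ is an $(n_*,r_1)$-link.
Let $\pi$ be the corresponding map from Lemma~\ref{holo}. By (\ref{peano}), each $w\in W(x,2\sigma)$ is joined to a point $\tilde w\in W(y,3)$ by a cs-curve of
length at most $Cr_1$. This $\tilde w$ is a shadow of $w$.

Cut the curve into $L\le\sigma^2r/\rho$ arcs of length at most $\sigma\rho$, and apply $f^N$ to their endpoints.
By Lemma~\ref{links}(a) we obtain an $(n_*,\rho)$-chain, whose last point may be moved to $f^N\pi w$.
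For small $\sigma_0$ we have $(1-\xi)^J\le e^{-\Gamma}\le(\rho/r)^{1/2}$, so $c_J\sqrt L\le2\Gamma^{19}\sigma$. Thus (\ref{claim}) gives
\[
|\K^Jg(f^Nw)-\K^Jg(f^N\pi w)|\le(J+1)\Gamma\theta+4\Gamma^{20}\sigma .
\]
Integrating against $\lambda^{-N}1_{M^N}\beta_x$ and using (\ref{tv}), we conclude that
\[
|\K^{J+1}g(x)-\K^{J+1}g(y)|\le2\Gamma\big((J+1)\Gamma\theta+4\Gamma^{20}\sigma\big)+\Gamma^3\sigma\le\Gamma^{23}(\omega+\sigma^{1/2}).
\]
\qed

\subsubsection{Combining the scales}\label{scales}

Let $p_1=s/(84\tau)$, so that $s^2p_1/2\ge p+1$.

\begin{proposition}\label{mix}
Assume (U$_n$) with $n\ge n_0$, and let $\varphi$ be Lipschitz. Then
\[
\sup A_{\sigma_0}G_n-\inf A_{\sigma_0}G_n\le C\sigma_0^{s/4}\max_{n/2\le k\le n}b_k+C(n/2)^{-p_1}\|\varphi\|_{\Lip}.
\]
\end{proposition}

\pf Let $\bar b$ be the maximum on the right. Put $O_k(\sigma)=\osc(A_\sigma G_k,\sigma^B)$ and $T=(J+1)N\le\Gamma^{20}$.
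Apply Proposition~\ref{key} to $g=A_{\sigma^2}G_{k-T}$, for which $\|g\|\le\sigma^{-s/4}b_{k-T}$. Together with (\ref{approx}), this gives
\begin{equation}\label{rec}
O_k(\sigma)\le\Gamma^{23}O_{k-T}(\sigma^2)+\Gamma^{24}\sigma^{s/2}\bar b\qquad\mbox{if }n/2\le k-T\le k\le n .
\end{equation}
For short times we have instead
\begin{equation}\label{short}
O_k(\sigma)\le\Gamma^{24}\sigma^{s/2}\|\varphi\|_{\Lip}\qquad\mbox{if }k\le\min\{n,\Gamma^{21}\}.
\end{equation}
To prove this, write $k=jN+i$ with $0\le i<N$, and let $g=A_\sigma G_i$. By (\ref{approx}), $A_\sigma G_k$ is within $C\Gamma^{23}\sigma^{s/2}\|\varphi\|$ of $\K^jg$.
Two points at distance at most $\sigma^B$ form an $(n_*,r)$-chain of length one. On every $(2N,r)$-link, Lemma~\ref{holo} gives
$|\Delta g|\le\Gamma^2\sigma\|\varphi\|_{\Lip}$. Now (\ref{sync}) proves (\ref{short}).

Let $\sigma_i=\sigma_0^{2^i}$, with associated numbers $\Gamma_i$, $N_i$ and $T_i$. Put $k=n-N_0\ge3n/4$, and let $I\ge0$ be the largest integer with
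$T_0+\dots+T_{I-1}\le k/3$. Then $k\le\Gamma_I^{21}$, so $\sigma_I^{s/4}\le k^{-p_1}$.
Use (\ref{rec}) at the scales $\sigma_0,\dots,\sigma_{I-1}$ and (\ref{short}) at the scale $\sigma_I$.
Since $\prod_{j<i}\Gamma_j\le\Gamma_i$ and $\Gamma_i^{47}\sigma_i^{s/2}\le\sigma_i^{s/4}$, we obtain
\begin{equation}\label{local}
O_k(\sigma_0)\le2\sigma_0^{s/4}\bar b+(n/2)^{-p_1}\|\varphi\|_{\Lip}.
\end{equation}

It remains to compare distant points. We work at scale $\sigma_0$, where $\lambda^{-N_0}\le2$. Let $g=A_{\sigma_0}G_k$, so that $\|g\|\le\sigma_0^{-s/8}\bar b$.
By (\ref{approx}), $A_{\sigma_0}G_n$ is within $\sigma_0^{s/4}\bar b$ of $\K g$.
By (\ref{cover}) and (\ref{eps}), $\beta_x(M\setminus M^{N_0})\le C\sigma_0$. Hence $\K g$ is within $C\sigma_0\|g\|$ of $\lambda^{-N_0}A_{\sigma_0}(g\circ f^{N_0})$.
The function
\[
\tilde g(x)=\inf_y\big\{g(y)+2\|g\|\sigma_0^{-B}d(x,y)\big\}
\]
is within $O_k(\sigma_0)$ of $g$, and $\|\tilde g\|+\delta\Lip\tilde g\le3\|g\|$.
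By Lemma~\ref{equi}, $A_{\sigma_0}(\tilde g\circ f^{N_0})$ is within $C\sigma_0^s\|g\|$ of a constant. These estimates and (\ref{local}) prove the proposition. \qed

\subsubsection{The surviving mass is comparable to $\lambda^n$}

\begin{proposition}\label{bounded}
Hypothesis (U$_n$) holds for every $n$. For $n\ge n_0$,
\begin{equation}\label{harnack}
c\lambda^n\le A_{\sigma_0}1_{M^n}\le2\lambda^n\quad\mbox{everywhere on }M.
\end{equation}
\end{proposition}

\pf We show by induction that $U_n\le\frac12Z\lambda^n$. For $n\le n_0$ this follows from (\ref{eps}).
If it holds up to time $n-1\ge n_0$, then $U_n\le U_{n-1}\le Z\lambda^n$, so (U$_n$) holds.

Now let $n\ge n_0$, assume (U$_n$), and put $h=\lambda^{-n}A_{\sigma_0}1_{M^n}$. Proposition~\ref{mix} with $\varphi=1$ gives
\begin{equation}\label{flat}
\sup h-\inf h\le C\sigma_0^{s/4}.
\end{equation}
Let $G\ge0$, and let $\Psi$ be the density of Lemma~\ref{split} for $t=\sigma_0$ and $k=n$. By symmetry of the kernel,
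\[
\int\Psi G\,dm^u\ge(1-C\sigma_0)\int A_{\sigma_0}(\Psi G)\,dm^u\ge(1-C\sigma_0)\int\Psi_{\sigma_0}\,A_{\sigma_0}G\,dm^u .
\]
So (\ref{layer}) gives
\[
\inf A_{\sigma_0}\LL^nG\ge a\lambda^n\inf A_{\sigma_0}G,\qquad a=(1-C\sigma_0)\big(\inf h-C\sigma_0^s\big)_+ .
\]
Iterating, $A_{\sigma_0}1_{M^{jn}}\ge\frac12(a\lambda^n)^j$ for all $j$. By the definition of $\lambda$, this forces $a\le1$.
With (\ref{flat}) we get $\sup h\le2$ for small $\sigma_0$. Then (\ref{cstar}) gives $U_n\le2C_*\lambda^n\le\frac12Z\lambda^n$, which closes the induction.

Finally $\sup h\ge U_n/(C_*\lambda^n)\ge c$, so $\inf h\ge c/2$ by (\ref{flat}). \qed

\subsubsection{Convergence}

We first record an inequality of Lasota--Yorke type: for all $n,k\ge0$,
\begin{equation}\label{LY}
b_{n+k}\le C\big(\|A_{\sigma_0}G_n\|+\sigma_0^{s/2}b_n+e^{-ck}\|\varphi\|\big).
\end{equation}
Indeed, consider $t^{s/8}\|A_tG_{n+k}\|$. If $Dq(t)\le k$, write $G_n=A_{\sigma_0}G_n+(G_n-A_{\sigma_0}G_n)$ and use Lemma~\ref{growth}(c) and (\ref{insert}).
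Otherwise $t<\Lambda^{1-k/D}$, and Lemma~\ref{growth}(c) gives the bound $Ct^{s/16}\|\varphi\|$.

Fix $x_0\in M$ and define probability measures by
\[
\nu_n(\varphi)=\frac{A_{\sigma_0}\LL^n\varphi(x_0)}{A_{\sigma_0}\LL^n1(x_0)},\qquad n\ge n_0 .
\]

\begin{proposition}\label{conv}
The measures $\nu_n$ converge weakly to a probability measure $\nu$, and
$b_n(\varphi-\nu(\varphi))\le C'n^{-p_1}\|\varphi\|_{\Lip}$.
\end{proposition}

\pf Let $\|\varphi\|_{\Lip}\le1$. Define
\[
Q_n=\min_{|a|\le1}\ \sup_{k\ge n}b_k(\varphi-a),
\]
and let $a_n$ attain the minimum. The sequence $Q_n$ is bounded and nonincreasing. By (\ref{harnack}),
\begin{equation}\label{cauchy}
|\nu_k(\varphi)-a_n|\le C\sigma_0^{-s/8}Q_n\qquad(k\ge n\ge n_0).
\end{equation}
Put $\varphi'=\varphi-\nu_{2n}(\varphi)$. Since $b_k(1)\le C$, we have $b_k(\varphi')\le C\sigma_0^{-s/8}Q_n$ for $k\ge n$.
The function $\lambda^{-2n}A_{\sigma_0}\LL^{2n}\varphi'$ vanishes at $x_0$. By Proposition~\ref{mix}, its norm is at most $C\sigma_0^{s/8}Q_n+Cn^{-p_1}$.
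Applying (\ref{LY}) to $\varphi'$ from time $2n$, with $k\ge2n$, we find
\[
Q_{4n}\le C\sigma_0^{s/8}Q_n+C'n^{-p_1}.
\]
We take $\sigma_0$ so small that $C\sigma_0^{s/8}\le\frac12\,4^{-p_1}$. Then $Q_n\le C'n^{-p_1}$.
By (\ref{cauchy}), $\nu_k(\varphi)$ converges to a limit $\nu(\varphi)$ with $|\nu(\varphi)-a_n|\le C'Q_n$. The proposition follows. \qed

\subsubsection{Existence and properties of the a.c.c.i.m.}

We now pass from leaves to volume. Let $I_n(\psi,\varphi)=\lambda^{-n}\int\psi\,\LL^n\varphi\,dm$, and suppose that $\|\psi\|_{\Lip}\le1$ and $\|\varphi\|_{\Lip}\le1$.
By Lemma~\ref{growth}(c) and (\ref{harnack}), for every bounded $G$ and $n\ge n_0$,
\begin{equation}\label{dom}
|I_n(\psi,G)|\le C\|\psi\|\,\|G\|_0,\qquad |\nu_n(G)|\le C\|G\|_0 .
\end{equation}
Apply (\ref{adj}) to $G=\lambda^{-n}\LL^n(\varphi-\nu(\varphi))$ with $t=n^{-p_1}$. As $\|A_t\psi-\psi\|\le Ct$, Proposition~\ref{conv} gives
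\[
|I_n(\psi,\varphi)-\nu(\varphi)I_n(\psi,1)|\le Ct^s+C't^{-s/8}n^{-p_1}\le C'n^{-sp_1}.
\]
Next let $E$ be an open set satisfying (H2). The function $\min\{1,d(\cdot,E)/t\}$ is $1/t$-Lipschitz, and it agrees with $1_{M\setminus E}$ outside $[\partial E]_t$.
By (\ref{dom}), the set $[\partial E]_t$ contributes $O(t^s)$ to both $I_n$ and $\nu$. Taking $t=n^{-sp_1/2}$, we get
\begin{equation}\label{sharp}
|I_n(\psi,\varphi1_{M\setminus E})-\nu(\varphi1_{M\setminus E})\,I_n(\psi,1)|\le C'n^{-p-1}.
\end{equation}
With $E=H$ and $\varphi=1$, this reads
\[
I_{n+1}(\psi,1)=\lambda^{-1}\nu(M\setminus H)\,I_n(\psi,1)+O(n^{-p-1}).
\]
By (\ref{adj}) and (\ref{harnack}), $I_n(1,1)$ is bounded above and away from zero. Hence $\nu(M\setminus H)=\lambda$.
It follows that $I_n(\psi,1)$ converges, with error at most $C'n^{-p}$, to a limit $\eta(\psi)$.
The functional $\eta$ is positive and bounded, so it is a measure. Together with (\ref{sharp}), this proves (a).

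For (b), use (\ref{adj}) with $t=\sigma_0$, $G=1_{M^n}$, and $\psi$ the indicator function of a ball of radius $\sigma_0$.
By (\ref{harnack}), the $m$-measure of $M^n$ in the concentric closed ball of radius $2\sigma_0$ is at least $c\lambda^n\int\psi\,dm$.
So $\eta$ charges that ball. This gives (b) for small $\sigma_0$.

For (c), let $n\to\infty$ in the identity $I_{n+1}(1,\varphi)=\lambda^{-1}I_n(1,1_{M\setminus H}\,\varphi\circ f)$. The result is $\nu(\LL\varphi)=\lambda\nu(\varphi)$, which is (\ref{ci}).

To prove absolute continuity, let $\Psi$ be the density of $f^n_*(1_{M^n}\beta^{\sigma_0}_{x_0})$, and put $\Psi^+(z)=\sup_{W(z,1)}\Psi$.
By bounded distortion, $\int\Psi^+dm^u\le C'V_n\le C'\lambda^n$. For continuous $G\ge0$,
\[
\nu_n(G)\le C\lambda^{-n}\int A_{1/2}(\Psi G)\,dm^u\le C\lambda^{-n}\int\Psi^+A_{1/2}G\,dm^u .
\]
Along a subsequence, the measures $C\lambda^{-n}\Psi^+m^u$ converge weakly to a finite measure $\vartheta$. Since $A_{1/2}G$ is continuous,
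$\nu\le\int\beta_z^{1/2}\,d\vartheta(z)$. In any foliation box, the right side is an integral of absolutely continuous measures on plaques.
A measure dominated by it has absolutely continuous conditional measures. This completes the proof of Theorem~\ref{main}. \qed

\subsection{Proof of Theorem \ref{stability}}

Let $\|\varphi\|_{\Lip}\le1$ and $\sigma\le\sigma_0$, and put $N=N(\sigma)$ and $G=\varphi\circ f^N$.
Take $t=\sigma_0$ in (\ref{insert}), divide by $A_{\sigma_0}\LL^k1(x_0)$, and let $k\to\infty$. This gives $|\nu(G-A_\sigma G)|\le C\sigma^{s/2}$.
By Lemma~\ref{equi}, it follows that $|\nu(G)-\mu(\varphi)|\le C\sigma^{s/2}$.

On the other hand, (\ref{ci}) gives $\nu(M^N)=\lambda^N$ and $\nu(1_{M^N}G)=\lambda^N\nu(\varphi)$. Therefore
\[
|\nu(\varphi)-\mu(\varphi)|\le2(1-\lambda^N)+C\sigma^{s/2}.
\]
Since $1-\lambda\le C\epsilon$, the choice $\sigma=\epsilon^{2/s}$ proves the estimate.
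If $\lambda=1$, letting $\sigma\to0$ shows that $\nu=\mu$, and then $\mu(H)=\nu(H)=1-\lambda=0$. \qed

\section{Automorphisms and Flows with Holes: An Application}\label{applications}

\subsection{Setting and Statement of Results}

\subsubsection{Examples}

Each of the following systems preserves a smooth probability measure $\mu$ and mixes exponentially, by the result cited.
For flows, $f$ denotes the time-one map.
\begin{enumerate}
\item[(i)] Ergodic automorphisms of tori \cite{Lind} and of compact nilmanifolds \cite{GS}.
\item[(ii)] Flows by left translation by $\exp(tX)$ on the quotient of a connected noncompact simple Lie group with finite center by a cocompact lattice,
where $\operatorname{ad}X$ has an eigenvalue with nonzero real part \cite{KM}.
\item[(iii)] $C^4$ contact Anosov flows, including geodesic flows on closed negatively curved manifolds \cite{L}.
\item[(iv)] Frame flows of closed connected oriented negatively curved manifolds, whenever they are ergodic \cite[Theorem A]{Wu}.
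\end{enumerate}
So (F2) holds, and (F1) holds as well. In (i) and (ii), $Df$ is a constant matrix with an eigenvalue outside the unit circle.
We take $E^{cs}$ to be the sum of the generalized eigenspaces for eigenvalues of modulus at most one.
In (iii) and (iv), the center direction is isometric and $Df^n|_{E^{cs}}$ is bounded.

\subsubsection{Statement of results}

\begin{theorem}\label{maps}
Let $f$ satisfy (F1) and (F2); for example, let $f$ be as in (i). For each $p\ge1$ there is $R_0>0$ such that the conclusions of
Theorems~\ref{main} and \ref{stability} hold, with $\epsilon=CR$, for every open ball $H$ of radius $R\le R_0$.
\end{theorem}

The questions in \cite{PY} were first posed in continuous time. For a flow $\Phi_t$ and an open ball $O$, let $S_t$ be the set of $x$ with
$\Phi_vx\notin O$ for $0\le v<t$.

\begin{theorem}\label{flows}
Let $\Phi_t$ be a $C^2$ flow without fixed points whose time-one map satisfies (F1) and (F2); for example, let $\Phi_t$ be as in (ii)--(iv).
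For each $p\ge1$ there are $R_0,C'>0$ such that, for every ball $O$ of radius $R\le R_0$, there exist $\lambda\in(0,1]$, a probability measure $\nu$
and a nonzero finite measure $\eta$ with
\[
\Big|\lambda^{-t}\int_{S_t}\psi\cdot\varphi\circ\Phi_t\,dm-\eta(\psi)\nu(\varphi)\Big|\le C't^{-p}\|\psi\|_{\Lip}\|\varphi\|_{\Lip}
\]
for all real $t\ge1$. The measure $\nu$ has absolutely continuous conditional measures on unstable leaves, and
$\nu(S_t\cap\Phi_{-t}A)=\lambda^t\nu(A)$ for all $t\ge0$ and all Borel sets $A$. It converges weakly to $\mu$ as $R\to0$. If $\mu(O)>0$, then $\lambda<1$.
\end{theorem}

\subsection{Proof of Theorem \ref{maps}}

We only have to check (H1) and (H2). We do this at the same time for the tubes
$H_h=\bigcup_{0\le v<h}\Phi_{-v}O$, $0<h\le1$, which are needed for flows.

\begin{lemma}\label{balls}
There are $R_0,K_0,C$ such that every ball $O$ of radius $R\le R_0$, and in the flow case every tube $H_h$, satisfies (H1) with $\epsilon=CR$ and (H2) with $s=\frac12$.
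\end{lemma}

\pf We treat the tubes; for a ball, omit the time variable. Let $o$ be the center of $O$, and put $d_h(y)=\min_{0\le v\le h}d(\Phi_vy,o)$.
This function is uniformly Lipschitz and $H_h=\{d_h<R\}$. So $|d_h-R|\le Ct$ on $[\partial H_h]_t$.

The flow direction has bounded forward iterates, so it lies in $E^{cs}$.
Hence $(w,v)\mapsto\Phi_vw$ is an immersion of $W(x,1)\times[0,1]$, with uniform $C^2$ bounds.
If $R_0$ is small, we can cover this domain by a bounded number of coordinate boxes $Q\times I$, on each of which one of two things happens:
either $d(\Phi_vw,o)>2R_0$, or the Hessian of $d(\Phi_vw,o)^2$ is at least $c$ times the identity.
On a box of the second kind, the function
\[
\Theta(w)=\min_{v\in I\cap[0,h]}d(\Phi_vw,o)^2
\]
is uniformly convex on $Q$. On a line segment, a uniformly convex function takes values in a given interval of length $\ell$ on a set of measure at most $C\sqrt\ell$.
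By Fubini's theorem the same holds on $Q$.

A point of $H_h$ has $\Theta\in[0,R^2]$ for one of the boxes. For small $t$, a point of $[\partial H_h]_t$ has $|\Theta-R^2|\le Ct$ for one of the boxes.
This gives (H1), and (H2) for small $t$. For larger $t$, (H2) holds after increasing $K_0$. \qed

\subsection{Proof of Theorem \ref{flows}}

Apply Theorems~\ref{main} and \ref{stability} to $f=\Phi_1$ and $H=H_1$, for which $M^n=S_n$.
The operators $\LL_t\varphi=1_{S_t}\varphi\circ\Phi_t$ form a semigroup with $\LL_1=\LL$, and $S_h=M\setminus H_h$ for $0<h\le1$.
Theorem~\ref{main}(a) with $E=H_h$ gives, uniformly in $h$,
\begin{equation}\label{frac}
\lambda^{-n}\int\psi\,\LL_{n+h}\varphi\,dm=\eta(\psi)\,\nu(\LL_h\varphi)+O(n^{-p}\|\psi\|_{\Lip}\|\varphi\|_{\Lip}).
\end{equation}
It remains to show that $\nu(\LL_h\varphi)=\lambda^h\nu(\varphi)$.

The set $H_1$ lies within $CR$ of an orbit segment of bounded length, and $\dim M\ge2$. After increasing $p$ and decreasing $R_0$, some ball of radius
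$1/p$ is therefore disjoint from the closure of $H_1$. By Theorem~\ref{main}(b), the function $\psi=d(\cdot,H_1)$ has $\eta(\psi)>0$.
Since $\psi$ vanishes on $H_h$, a change of variables gives
\[
\int\psi\,\LL_h\LL^n\varphi\,dm=\int\psi_h\,\LL^n\varphi\,dm,\qquad \psi_h=\psi\circ\Phi_{-h}\,|\det D\Phi_{-h}|,
\]
and $\psi_h$ is Lipschitz. Divide by $\lambda^n$, let $n\to\infty$, and compare with (\ref{frac}). We obtain $\eta(\psi)\nu(\LL_h\varphi)=\eta(\psi_h)\nu(\varphi)$.
Thus $\nu\circ\LL_h=k(h)\nu$ as measures, where $k(h)=\nu(S_h)$.
By the semigroup property, $k$ extends to a multiplicative nonincreasing function on $[0,\infty)$ with $k(1)=\lambda$. Hence $k(h)=\lambda^h$. \qed

\end{document}
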